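\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Du}{\mathbb D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subset}
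\newcommand{\ov}{\overline}

\title[Geometric stability conditions and ample twists]{Geometric stability conditions and twists by ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chunyi Li conjectured that if all skyscraper sheaves on a smooth projective variety are stable of the same phase, then tensoring with a sufficiently high power of an ample line bundle does not decrease phases. This was known for curves. We prove it in every dimension for stability conditions with a mass-Hom bound, and on surfaces for all stability conditions with the full support property. Without either assumption we show that skyscraper sheaves are semistable of the same phase if and only if high twists decrease phases by arbitrarily small amounts.
\end{abstract}

\maketitle

\bigskip
\centerline{\sc Introduction}
\medskip

A stability condition $\sigma=(\PP,Z)$ on the derived category of a smooth projective variety $X$ is called \emph{geometric} if the skyscraper sheaves $\OO_x$ are all stable of the same phase. It has the \emph{Bayer property} with respect to a line bundle $L$ if
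$$\PP(\phi)\otimes L\sub\PP(\ge\phi)\quad\text{for all }\phi\in\R.$$
The first condition concerns a single family of objects, and the second concerns all semistable objects. The Bayer property was introduced in \cite{Li1}. It is one of the main tools in Li's proof that stability conditions exist on every smooth projective variety \cite{Li2}, where it is used to transport them along finite morphisms.

Li conjectured that the two conditions are essentially equivalent. In the formulation of \cite[Conj.~1.1]{Braun}, the conjecture makes two assertions about an ample line bundle $L$.

\medskip
\noindent
(i) \emph{If $\sigma$ has the Bayer property with respect to $L$ then $\sigma$ is geometric.}

\noindent
(ii) \emph{If $\sigma$ is geometric then it has the Bayer property with respect to $L^n$ for $n\gg0$.}
\medskip

For the particular stability conditions constructed in \cite{Li2}, the Bayer property is inherited from a product of elliptic curves. Arbitrary stability conditions have been treated on curves by Braun \cite{Braun}. He proves (ii) for all curves and (i) in positive genus, and he observes that (i) fails on $\bP^1$.

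Our main result is that (ii) holds in every dimension if $\sigma$ has a \emph{mass-Hom bound} (see Theorem \ref{main-thm}). This is the finiteness condition introduced by Halpern-Leistner and Robotis \cite{HR} in order to construct moduli spaces of semistable objects. It depends only on the connected component of $\sigma$, it is preserved by autoequivalences, and it holds for the stability conditions of \cite{Li2} (see \cite{LLL}). So the theorem covers all geometric points of the distinguished component and of its translates by autoequivalences, including the unexpected ones found on quintic threefolds in \cite{OY}. On a surface we prove (ii) for every stability condition with the full support property (see Theorem \ref{surface-thm}). Stability conditions without a mass-Hom bound exist \cite{CE}, and apart from this case of surfaces we do not know whether (ii) holds for them.

For arbitrary $\sigma$ we prove an asymptotic form of both assertions. Namely, the sheaves $\OO_x$ are semistable of the same phase if and only if, for every $\eps>0$, all high powers of $L$ decrease phases by less than $\eps$ (see Theorem \ref{asymp-thm}). The fact that the exact Bayer property forces each $\OO_x$ to be semistable also follows from \cite[Cor.~3.4.2]{P}. In particular, (i) is true for very general $\sigma$ with the full support property. As stated, it fails on every projective space (see section \ref{ex-sec}).

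The proof of the main theorem has two parts. First we regard the diagonal as a family of semistable objects and apply to it the constant families of $t$-structures of \cite{AP} and \cite{P}. This shows that high twists push all phases towards the phase of points, uniformly outside any neighborhood of that phase modulo $\Z$. Inside such a neighborhood there is no room for error, and we argue differently. A failure of the Bayer property produces an object $E$ such that a fixed negative twist of $E$ has no sections, while a very positive twist of any nonzero subobject of $E$ does have sections. We filter $E$ by pieces which are, up to a small fraction of their mass, subobjects of zero-dimensional sheaves. Stability of points then produces the missing section (see Theorem \ref{section-thm}). The filtration is a linear analogue of tiling by F{\o}lner sets, in the spirit of \cite{OW} and \cite{Elek}, but we use no results from these papers.

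\medskip
\noindent{\it Notation}. Throughout, $X$ is a smooth connected projective variety of dimension $d\ge1$ over $\C$, and $L$ is an ample line bundle on $X$. Points are closed points. We write $D(X)$ for the bounded derived category of coherent sheaves, $D^{\le n}$ for the aisles of its standard $t$-structure, and $\HH^i$ for cohomology sheaves. All functors are derived. We set $E(k)=E\otimes L^k$, and we denote by $H^i(E)$ the hypercohomology of $E$ and by $h^i(E)$ its dimension. Finally, $\Du=R\HH om(-,\omega_X[d])$ and $I_k=\Du(L^k)$. Thus $\Du\OO_x\simeq\OO_x$, and Serre duality gives
$$\Hom(E,I_k[-i])\simeq H^i(E(k))^*.$$

\section{Stability conditions with semistable points}

\subsection{Preliminaries on stability conditions and $t$-structures}

We use the terminology of \cite{Bridge}. All our stability conditions $\sigma=(\PP,Z)$ are numerical and have the support property. This means that $Z$ factors through a surjection $v:\Knum(X)\to\Lambda$ onto a lattice, and that $\|v(E)\|/|Z(E)|$ is bounded on nonzero semistable objects. If $v$ is an isomorphism we speak of the \emph{full support property}.

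For an interval $I$, the subcategory $\PP(I)$ consists of the objects whose Harder--Narasimhan (HN) factors have phases in $I$. The \emph{mass} of an object $E$ with HN factors $E_i$ is $m(E)=\sum|Z(E_i)|$. By the support property, $\|v(E)\|$ is at most a constant multiple of $m(E)$. Hence objects of bounded mass have finitely many classes in $\Lambda$, and the masses of nonzero objects are bounded away from zero.

\begin{defi}[\cite{HR}]
We say that $\sigma$ has a \emph{mass-Hom bound} if for every $G\in D(X)$ there is a constant $C_G$ such that $\dim\Hom(G,E)\le C_G\,m(E)$ for all $E\in D(X)$.
\end{defi}

Call $\sigma$ and $\sigma'$ \emph{$\eps$-close} if $\PP(\phi)\sub\PP'(\phi-\eps,\phi+\eps)$ and $\PP'(\phi)\sub\PP(\phi-\eps,\phi+\eps)$ for all $\phi$. By the deformation theorem \cite[Thm.~7.1]{Bridge}, every $Z':\Lambda\to\C$ sufficiently near $Z$ is the central charge of a stability condition that is $\eps$-close to $\sigma$.

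The \emph{dual} stability condition $\sigma^\vee$ is given by
$$\PP^\vee(\phi)=\Du\PP(2-\phi),\qquad Z^\vee(E)=\ov{Z(\Du E)}.$$
If $\OO_x\in\PP(\phi)$ then $\OO_x\in\PP^\vee(2-\phi)$.

\begin{lem}\label{noeth-lem}
For $\phi\in\R$ and $0<\eps<1$ there is a bounded $t$-structure on $D(X)$ with Noetherian heart $\NN$ such that $\PP(\phi)\sub\NN\sub\PP(>\phi-\eps)$.
\end{lem}

\begin{proof}
After rotating $\sigma$ we can assume that $\phi=\eps/2$. Choose $\sigma'$ that is $\eps/2$-close to $\sigma$ and whose central charge takes values in $\Q+i\Q$. The heart $\NN=\PP'(0,1]$ satisfies the required inclusions, and it is Noetherian by \cite[Prop.~5.0.1]{AP}.
\end{proof}

We need the following two facts about constant families of $t$-structures.

\begin{thm}[\cite{AP}, \cite{P}]\label{const-thm}
Let $\NN$ be the Noetherian heart of a bounded $t$-structure $(D_\NN^{\le0},D_\NN^{\ge0})$ on $D(X)$. Let $S$ be a smooth projective variety with an ample line bundle $L_S$, and let $F\in D(X\times S)$.

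\noindent
(i) If $F|_{X\times s}\in\NN$ for all $s\in S$ then $p_{X*}(F\otimes p_S^*L_S^n)\in\NN$ for $n\gg0$.

\noindent
(ii) If $F|_{X\times s}\in\NN$ for some $s$ then $F|_{X\times s'}\in D_\NN^{\le0}$ for all $s'$ in a neighborhood of $s$.
\end{thm}

Indeed, suppose that $F|_{X\times s}\in\NN$. By the open heart property (\cite[Prop.~3.3.2]{AP}, \cite[Prop.~2.3.7]{P}), $F$ lies in the heart of the constant $t$-structure over a neighborhood of $s$. Now (i) is the description of this heart in \cite[Thm.~3.3.6]{P}, and (ii) holds because restriction to a fiber is right $t$-exact.

\subsection{Phases of high twists}\label{twist-sec}

In this subsection we assume that $\OO_x\in\PP(1)$ for all $x\in X$, and $\eps$ denotes a number in $(0,1/2)$.

\begin{lem}\label{bound-lem}
One has $\PP(>0)\sub D^{\le0}$ and $D^{\le-d}\sub\PP(\ge1)$. For a coherent sheaf $G$ one has $G\in\PP(\le1)$ and $\Du G\in\PP(\ge1)$.
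\end{lem}

\begin{proof}
If $\HH^p(E)$ is the top cohomology sheaf of $E\in\PP(>0)$ then there is a nonzero morphism $E\to\OO_x[-p]$ for some $x$, so $p\le0$. Therefore $\PP(>1)\sub D^{\le-1}$ admits no nonzero morphisms to $G$, that is, $G\in\PP(\le1)$. The same statement for $\sigma^\vee$ says that $\Du G\in\PP(\ge1)$. In particular $V[d]\in\PP(\ge1)$ for every vector bundle $V$. It remains to represent an object of $D^{\le-d}$ by a bounded complex of vector bundles in degrees $\le-d$.
\end{proof}

\begin{prop}\label{serre-prop}
There is $k_\eps\ge0$ such that $L^k\in\PP(1-\eps,1]$ and $I_k\in\PP[1,1+\eps)$ for $k\ge k_\eps$. For such $k$ and all $i>0$ one has
$$H^i(E(k))=0\ \text{ if }E\in\PP(\ge\eps),\qquad H^{-i}(F(-k))=0\ \text{ if }F\in\PP(\le2-\eps).$$
\end{prop}

\begin{proof}
Choose a Noetherian heart with $\PP(1)\sub\NN\sub\PP(>1-\eps)$, and apply Theorem \ref{const-thm}(i) to the structure sheaf $\OO_\Delta$ of the diagonal in $X\times X$. We get $L^k\in\NN$ for $k\gg0$, so $L^k\in\PP(1-\eps,1]$ by Lemma \ref{bound-lem}. The assertion about $I_k$ is the same statement for $\sigma^\vee$. The vanishing follows since $H^i(E(k))^*=\Hom(E,I_k[-i])$ and $H^{-i}(F(-k))=\Hom(L^k[i],F)$.
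\end{proof}

Conversely, vanishing of cohomology gives a bound on phases.

\begin{lem}\label{reg-lem}
There is $b_\eps\ge0$ with the following property. If $H^i(E(k))=0$ for all $i>0$ and all $k\ge k_0$, then $E(n)\in\PP(>1-\eps)$ for all $n\ge k_0+b_\eps$.
\end{lem}

\begin{proof}
Since $L\boxtimes L$ is ample, there is an exact sequence of coherent sheaves
$$0\to G\to F_{2d}\to\ldots\to F_0\to\OO_\Delta\to0,$$
where $F_j$ is a sum of copies of $L^{-a_j}\boxtimes L^{-a_j}$ with $a_j\ge0$. Set $a=\max a_j$ and $b_\eps=k_\eps+2a$.

The assumption on $E$ implies that $E\in D^{\le0}$. Apply to our sequence the functor $p_{2*}(p_1^*E(k_0+a)\otimes-)\otimes L^{n-k_0-a}$. We find that $E(n)$ is an iterated extension of the objects
$$R\Gamma(E(k_0+a-a_j))\otimes L^{n-k_0-a-a_j}[j],\qquad 0\le j\le 2d,$$
and of one object of $D^{\le-d-1}$, which comes from $G[2d+1]$. The former lie in $\PP(>1-\eps)$ by Proposition \ref{serre-prop}, and the latter does by Lemma \ref{bound-lem}.
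\end{proof}

\begin{cor}\label{push-cor}
For $n\ge n_\eps:=k_\eps+b_\eps$ one has
$$\PP(\ge\eps)\otimes L^n\sub\PP(>1-\eps),\qquad \PP(\le2-\eps)\otimes L^{-n}\sub\PP(<1+\eps).$$
\end{cor}

\begin{proof}
The first inclusion combines Proposition \ref{serre-prop} and Lemma \ref{reg-lem}. To get the second, shift it by $[1]$ and take right orthogonals.
\end{proof}

\subsection{The asymptotic Bayer property}

\begin{thm}\label{asymp-thm}
For a stability condition $\sigma$ on $D(X)$ the following are equivalent.

\noindent
(a) The sheaves $\OO_x$, $x\in X$, are semistable of the same phase.

\noindent
(b) For every $\eps>0$ there is $n_0$ such that $\PP(\phi)\otimes L^n\sub\PP(>\phi-\eps)$ for all $n\ge n_0$ and all $\phi\in\R$.
\end{thm}

\begin{proof}
Assume (a) and rotate $\sigma$ so that the common phase is $1$. Up to a shift, every phase lies in $[\eps,1+\eps)$. Hence Corollary \ref{push-cor} gives (b) with $2\eps$ in place of $\eps$.

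Now assume (b), and suppose that some $\OO_x$ is not semistable. Consider the triangle
$$A\stackrel{\alpha}{\longrightarrow}\OO_x\longrightarrow B\longrightarrow A[1],$$
where $A$ is the first HN factor. Then $A$ and $B$ are nonzero and $\Hom(A,B[i])=0$ for $i\le0$. By (b) we can choose $n$ such that $L^n$ is very ample and $\Hom(A(n),B)=0$.

Given $y\ne x$, take $s\in H^0(L^n)$ with $s(x)\ne0$ and $s(y)=0$. The composition of $\alpha(n)$ with $s^{-1}:\OO_x(n)\to\OO_x$ lifts to a morphism $u:A(n)\to A$. We have $\alpha us=\alpha$, so $us=\id_A$ because $\Hom(A,B[-1])=0$. But $s$ acts by zero on $A|_y$, hence $A|_y=0$. Thus $A$ and $B$ are supported at $x$.

Let $\HH^p(A)$ be the top cohomology sheaf of $A$, and let $\HH^{p'}(B)$ be the bottom one of $B$. Both have finite length and are supported at $x$, so there is a nonzero map from the first to the second. It induces a nonzero morphism $A\to B[p'-p]$, whence $p'>p$. The long exact sequence now shows that $\HH^p(A)$ embeds into $\HH^p(\OO_x)$ and that $\HH^{p'}(\OO_x)$ surjects onto $\HH^{p'}(B)$. So $p=p'=0$, which is a contradiction.

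Thus each $\OO_x$ is semistable of some phase $\phi_x$. These sheaves have the same numerical class, so $\phi_y-\phi_x\in2\Z$. Apply Theorem \ref{const-thm}(ii) to $\OO_\Delta$ and to a heart with $\PP(\phi_x)\sub\NN\sub\PP(>\phi_x-1/2)$. We get $\phi_y\ge\phi_x$ for $y$ near $x$. The same argument for $\sigma^\vee$ gives the opposite inequality. Since $X$ is connected, $\phi_x$ is constant.
\end{proof}

\section{Objects whose phases are close to the phase of points}\label{near-sec}

In this section $\sigma$ is geometric, normalized so that $\OO_x\in\PP(1)$ and $Z(\OO_x)=-1$. We also assume that $L$ is globally generated. We fix a finite morphism $\pi:X\to\bP^d$ with $\pi^*\OO(1)=L$, and we set $R=\C[x_0,\ldots,x_d]$. Since $X$ is smooth, $\pi$ is flat.

We work in the abelian category $\cA=\PP(1/2,3/2]$. All subobjects, quotients and images are taken in $\cA$. The subcategory $\CC=\PP(1/2,5/4)$ is closed under subobjects. Consider the additive function
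$$\ell(K)=\Re\bigl(e^{-7\pi i/8}Z(K)\bigr).$$
We always have $\ell(K)\le m(K)$. Since $\cos(3\pi/8)>1/3$, we also have
\begin{equation}\label{ell-eq}
m(K)\le3\ell(K)\quad\text{for }K\in\CC.
\end{equation}

\subsection{Graded modules}

Set $q=k_{1/4}+d$. With $K\in\cA$ we associate the graded $R$-module
$$M(K)=\bigoplus_{k\ge0}H^0(K(q+k)).$$

\begin{lem}\label{koszul-lem}
(i) For $K\in\cA$ the module $M(K)$ is generated in degree $0$.

\noindent
(ii) If $F\in\PP(\le7/4)$ and $k>q$, then no nonzero element of $H^0(F(-k))$ is annihilated by all of $x_0,\ldots,x_d$.
\end{lem}

\begin{proof}
The Koszul complex of $x_0,\ldots,x_d$ is exact on $X$. Hence the map $H^0(K(k))^{d+1}\to H^0(K(k+1))$ is surjective if $H^i(K(k-i))=0$ for $1\le i\le d$. Similarly, the map $H^0(F(-k))\to H^0(F(1-k))^{d+1}$ is injective if $H^{-i}(F(1-k+i))=0$ for $1\le i\le d$. By Proposition \ref{serre-prop}, the first condition holds for $k\ge q$ and the second for $k>q$.
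\end{proof}

Next we pass from modules to objects. For $t\ge0$ and a finitely generated graded $R$-module $T$, with associated sheaf $\widetilde T$ on $\bP^d$, set
$$W_t(T)=\Du(\pi^*\widetilde T\otimes L^{q+t}).$$
This contravariant functor takes short exact sequences to exact triangles. If $\widetilde T$ has finite support then $W_t(T)$ is a zero-dimensional sheaf. We say that $T$ is \emph{$t$-bounded} if it has a finite graded free resolution $F_\bullet$ in which all generators have degrees $\le t$.

\begin{lem}\label{W-lem}
Let $T$ be $t$-bounded, with a resolution $F_\bullet$ as above. Then $W_t(T)\in\PP[1,5/4)$ and $\ell(W_t(T))\le\ell(W_t(F_0))$. Moreover, there is an isomorphism
$$\Hom(K,W_t(T))\simeq(M(K)\otimes_RT)_t^*,$$
functorial in $K\in\cA$.
\end{lem}

\begin{proof}
For $T=R(-a)$ with $a\le t$ we have $W_t(T)=I_{q+t-a}$. In this case the assertions follow from Proposition \ref{serre-prop} and Serre duality, and the isomorphism is compatible with maps of free modules.

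In general we use induction on the length of the resolution. The module $T'=\ker(F_0\to T)$ is $t$-bounded, and we have a triangle $W_t(T)\to W_t(F_0)\to W_t(T')$. It shows that $W_t(T)\in\PP(<5/4)$, while $W_t(T)\in\PP(\ge1)$ by Lemma \ref{bound-lem}. So this triangle is a short exact sequence in $\cA$ with terms in $\CC$, which gives the inequality. In the same way $W_t(T')$ embeds into $W_t(F_1)$. Hence $W_t(T)$ is the kernel of $W_t(F_0)\to W_t(F_1)$, and it remains to apply $\Hom(K,-)$.
\end{proof}

\subsection{Subobjects of zero-dimensional sheaves}

Stability of points, as opposed to semistability, enters through part (ii) of the next lemma.

\begin{lem}\label{gap-lem}
(i) If $J\sub Q$ in $\cA$ then $m(J)\le\Im Z(J)+3m(Q)$.

\noindent
(ii) There is $c\in(0,1]$ such that $\Im Z(J)\ge c\,m(J)$ for every $x\in X$ and every proper subobject $J\sub\OO_x$.
\end{lem}

\begin{proof}
(i) Let $J^+$ and $Q^+$ be the maximal subobjects of $J$ and $Q$ lying in $\PP(1,3/2]$. Estimating the central charge of each HN factor by its real and imaginary parts, we get
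$$m(J)\le-\Re Z(J)+\Im Z(J)-2\Im Z(J^+).$$
Since $\Re Z\le0$ on $\cA$, we have $-\Re Z(J)\le-\Re Z(Q)\le m(Q)$. Since $J^+\sub Q^+$ and $Q^+/J^+\in\PP(1,3/2]$, we have $-\Im Z(J^+)\le-\Im Z(Q^+)\le m(Q)$.

(ii) Let $J\ne0$. As $\OO_x$ is stable, $J$ lies in $\PP(1/2,1)$, so $\Im Z(J)>0$. If $m(J)\ge6$ then $\Im Z(J)\ge m(J)/2$ by (i). The remaining $J$ have finitely many classes in $\Lambda$, so for them $\Im Z(J)$ is bounded away from zero.
\end{proof}

For the rest of section \ref{near-sec} we assume that $\sigma$ has a mass-Hom bound. Fix $C_0>0$ such that
\begin{equation}\label{mh-eq}
h^0(K(q))\le C_0\,m(K),\qquad h^1(K(-q))\le C_0\,m(K)\qquad\text{for all }K\in\cA.
\end{equation}
These are the only cases of the bound that we use. Set $C=(C_0+1)/c$, and for $K\in\cA$ define
$$\Theta(K)=h^0(K(-q))-h^1(K(-q))+C\Im Z(K)-\ell(K).$$

\begin{lem}\label{theta-lem}
(i) For an exact sequence $0\to K'\to K\to K''\to0$ in $\cA$ one has $\Theta(K)\ge\Theta(K')+\Theta(K'')$.

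\noindent
(ii) If $J$ is a subobject of a zero-dimensional sheaf then $\Theta(J)\ge0$.

\noindent
(iii) If $J\sub Q$ in $\cA$ then $\Theta(J)\ge-3C\,m(Q)$.
\end{lem}

\begin{proof}
(i) This follows from the long exact sequence of cohomology, since $H^{-1}(K''(-q))=0$ by Proposition \ref{serre-prop}.

For the other two parts note that by \eqref{mh-eq},
$$\Theta(J)\ge C\Im Z(J)-(C_0+1)m(J)=C\bigl(\Im Z(J)-c\,m(J)\bigr).$$
Together with Lemma \ref{gap-lem}(i) this gives (iii). Together with Lemma \ref{gap-lem}(ii) it gives $\Theta(J)\ge0$ for proper subobjects $J\sub\OO_x$. Also, $\Theta(\OO_x)=1-\ell(\OO_x)\ge0$. Any subobject of a zero-dimensional sheaf has a filtration whose factors are subobjects of skyscraper sheaves, so (ii) follows from (i).
\end{proof}

\subsection{Good quotients and existence of sections}

\begin{defi}
An object $J\in\CC$ is \emph{good} if $J\ne0$ and $\Theta(J)\ge-\ell(J)/2$.
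\end{defi}

If $M(K)$ is nonzero in all degrees then $K$ maps nontrivially to some $\OO_x$, and the image is good. We need a conclusion of this kind when $M(K)$ is only known to be nonzero in one large degree, fixed in advance. In that case $K$ may have no nonzero maps to points.

\begin{prop}\label{good-prop}
There is an integer $N$ such that every $K\in\CC$ with $M(K)_N\ne0$ has a good quotient.
\end{prop}

\begin{proof}
Let $0\le j\le d$. We call a sequence of forms $h_1,\ldots,h_j\in R$ of positive degrees \emph{triangular} if, in suitable linear coordinates, each $h_i$ lies in $\C[x_0,\ldots,x_{d+1-i}]$ and is monic in $x_{d+1-i}$. Given such a sequence and such coordinates, set
$$e=d-j,\quad R'=\C[x_0,\ldots,x_e],\quad S=R/(h_1,\ldots,h_j),\quad \ov M=M(K)\otimes_RS.$$
The sequence is regular, and $S$ is a finite free $R'$-module. If $e\ge1$ then appending any nonzero form of positive degree from $R'$ gives a triangular sequence again. The module $\ov M$ is generated in degree $0$, so if it is nonzero in some degree then it is nonzero in all smaller nonnegative degrees.

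We prove the following by descending induction on $j$. \emph{For all positive integers $t_1,\ldots,t_j$ there is $N(t_1,\ldots,t_j)$ such that $K$ has a good quotient whenever $\ov M_{N(t_1,\ldots,t_j)}\ne0$ for some triangular sequence of degrees $t_1,\ldots,t_j$.} The proposition is the case $j=0$.

For $j=d$ take $N=t_1+\ldots+t_d$. The Koszul resolution shows that $S$ is $N$-bounded. By Lemma \ref{W-lem} there is a nonzero morphism from $K$ to the zero-dimensional sheaf $W_N(S)$. Its image is good by Lemma \ref{theta-lem}(ii).

Now let $j<d$. Set $w=t_1+\ldots+t_j+d$ and fix an integer $t>w$ with
\begin{equation}\label{t-eq}
t\ge54\,d\,C\,C_0\,\ell(I_{q+w}).
\end{equation}
Let $g=\dim R'_t=\binom{t+e}{e}$. For $u=(u_1,\ldots,u_g)\in\ov M_0^{\,g}$ consider the linear map
$$\mu_u:(R'_t)^g\to\ov M_t,\qquad (f_1,\ldots,f_g)\mapsto\textstyle\sum_k f_ku_k.$$

\medskip
\noindent
\emph{Case 1: some $\mu_u$ is injective.} Let $f_1,\ldots,f_g$ be a basis of $R'_t$. The $g^2$ elements $f_iu_k$ are linearly independent, so there is $\lambda\in\ov M_t^{\,*}$ with $\lambda(f_iu_k)=\delta_{ik}$. Since $S$ is $t$-bounded, $\lambda$ corresponds to a morphism $K\to W_t(S)$. We claim that its image $J\in\CC$ is good.

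By functoriality, $\lambda$ factors through $(M(J)\otimes_RS)_t$. Hence the images of $u_1,\ldots,u_g$ in $M(J)_0=H^0(J(q))$ are linearly independent. By \eqref{mh-eq} and \eqref{ell-eq} we obtain
\begin{equation}\label{g-eq}
g\le3C_0\,\ell(J).
\end{equation}

Next we approximate $W_t(S)$ by a zero-dimensional sheaf. Consider the ideal $\mathfrak n=(x_1,\ldots,x_e)^{t-w}\sub R'$. It has a linear free resolution of length $e-1$, and its number of generators is
$$b=\binom{t-w+e-1}{e-1}\le\binom{t+e-1}{e-1}=\frac{eg}{t+e}\le\frac{dg}{t}.$$
Tensor this resolution over $R'$ with the Koszul resolution of $S$. We get a free resolution of the $R$-module $\mathfrak nS\simeq\mathfrak n\otimes_{R'}S$. Its first term is $R(w-t)^b$, and all its generators have degrees at most $t-w+e-1+\sum t_i\le t$. By Lemma \ref{W-lem}, the object $Q=W_t(\mathfrak nS)$ lies in $\CC$ and
$$m(Q)\le3\ell(Q)\le3b\,\ell(I_{q+w}).$$
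The module $S/\mathfrak nS$ is finite over $\C[x_0]$, so $A=W_t(S/\mathfrak nS)$ is a zero-dimensional sheaf. Thus we have an exact sequence in $\cA$
$$0\to A\to W_t(S)\to Q\to0.$$
Apply Lemma \ref{theta-lem} to the subobjects $J\cap A\sub A$ and $J/(J\cap A)\sub Q$. Using \eqref{g-eq} and \eqref{t-eq} we get
$$\Theta(J)\ge-3C\,m(Q)\ge-9C\,\ell(I_{q+w})\frac{dg}{t}\ge-\frac{\ell(J)}{2},$$
as claimed.

\medskip
\noindent
\emph{Case 2: no $\mu_u$ is injective.} We will lengthen the triangular sequence, starting with a classical observation about linear spaces of matrices (cf.\ \cite{Fl}). Choose $u$ such that $\mu_u$ has maximal rank, and choose $0\ne f\in\ker\mu_u$. Then $\mu_{u'}(f)$ lies in the image of $\mu_u$ for every $u'$, since otherwise $\mu_{u+zu'}$ would have greater rank for general $z\in\C$. Let $h\in R'_t$ be a nonzero component of $f$. Taking $u'$ with a single nonzero entry, we find that $h\ov M_0\sub\sum_kR_tu_k$. Therefore
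\begin{equation}\label{h-eq}
h\ov M\sub Ru_1+\ldots+Ru_g.
\end{equation}

Set $N_1=N(t_1,\ldots,t_j,t)$. If $(\ov M/h\ov M)_{N_1}\ne0$, we conclude by the induction hypothesis. Otherwise $\ov M_k=h\ov M_{k-t}$ for all $k\ge N_1$. By \eqref{h-eq} this implies that
$$\dim\ov M_{N_1+it}\le\dim\ov M_{N_1}\le\beta:=g\dim R_{N_1}\quad\text{for all }i\ge0.$$
Put $t'=\beta^2t$. As $e\ge1$, we have $\dim R'_{t'}>\beta^2$. So some nonzero $h'\in R'_{t'}$ induces the zero map $\ov M_{N_1}\to\ov M_{N_1+t'}$. Then $h'$ annihilates $\ov M_k$ for all $k\ge N_1$, and hence $(\ov M/h'\ov M)_k=\ov M_k$ for $k\ge N_1+t'$. The induction hypothesis now applies to $h_1,\ldots,h_j,h'$, provided that we set
$$N(t_1,\ldots,t_j)=\max\bigl(N_1+t',\,N(t_1,\ldots,t_j,t')\bigr).$$
The numbers $t$, $N_1$ and $t'$ depend only on $t_1,\ldots,t_j$, so this completes the induction.
\end{proof}

\begin{thm}\label{section-thm}
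Let $N$ be as in Proposition \ref{good-prop}, and let $0<\delta<1/(6\pi C)$. Let $E\in\PP(1-\delta,1+\delta)$ be a nonzero object such that $M(K)_N\ne0$ for every nonzero subobject $K\sub E$. Then $H^0(E(-q))\ne0$.
\end{thm}

\begin{proof}
Starting with $K_0=E$, define $K_{i+1}$ to be the kernel of a surjection from $K_i$ onto a good object, as long as $K_i\ne0$. All these objects lie in $\CC$. By \eqref{ell-eq}, $\ell$ is bounded below by a positive constant on nonzero objects of $\CC$, so the process stops. Thus $E$ has a finite filtration with good factors, and Lemma \ref{theta-lem}(i) gives $\Theta(E)\ge-\ell(E)/2$. Since $\Im Z(E)\le\pi\delta\,m(E)$, it follows that
$$h^0(E(-q))\ge\frac{\ell(E)}{2}-C\Im Z(E)\ge\Bigl(\frac16-\pi C\delta\Bigr)m(E)>0.$$
\end{proof}

\section{The Bayer property}

\subsection{Stability conditions with a mass-Hom bound}

We first describe the object that arises from a failure of the Bayer property. This step does not use a mass-Hom bound.

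\begin{lem}\label{fail-lem}
Let $\sigma$, $L$, $\cA$ and $q$ be as at the beginning of section \ref{near-sec}. Let $0<\delta\le1/4$ and $n\ge n_\delta$. If $\sigma$ does not have the Bayer property with respect to $L^n$, then there is a nonzero object $E\in\PP(1-\delta,1+\delta)$ such that

\noindent
(a) $H^0(E(-q))=0$;

\noindent
(b) $\Hom(K,E)=0$ for every $K\in\cA$ with $K(n)\in\PP(\ge5/4)$.
\end{lem}

\begin{proof}
There are $\phi\in[\delta,1+\delta)$, objects $E_0\in\PP(\phi)$ and $F\in\PP(<\phi)$, and a nonzero morphism $E_0\to F(-n)$. By Corollary \ref{push-cor} we have $\phi>1-\delta$ and $F(-n)\in\PP(<1+\delta)$.

Let $F'\to F(-n)$ be the part of the HN filtration with phases $>1/2$. Then $F'\in\cA$, and $\Hom(K,F')=\Hom(K,F(-n))$ for all $K\in\cA$. Define $E$ to be the image of $E_0\to F'$ in $\cA$, and let $f:E\to F(-n)$ be the induced morphism. Then $0\ne E\in\PP[\phi,1+\delta)$. Composition with $f$ is injective on $\Hom(K,E)$ for every $K\in\cA$. Since $F\in\PP(<5/4)$, this proves (b).

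Suppose that there is a nonzero morphism $u:L^q\to E$. As $L^q\in\cA$, the composition $fu$ is a nonzero element of $H^0(F(-n-q))$. Applying Lemma \ref{koszul-lem}(ii) $n$ times, we find $s\in R_n$ with $sfu\ne0$. Thus $sf:E\to F$ is nonzero. This is impossible because $E\in\PP(\ge\phi)$ and $F\in\PP(<\phi)$.
\end{proof}

\begin{thm}\label{main-thm}
Let $\sigma$ be a geometric stability condition on $D(X)$ with a mass-Hom bound, and let $L$ be an ample line bundle. Then $\sigma$ has the Bayer property with respect to $L^n$ for all $n\gg0$. More generally, for every coherent sheaf $G$ there is $n_0$ such that
$$\PP(\phi)\otimes G\otimes L^n\sub\PP(\ge\phi)\quad\text{for all }n\ge n_0\text{ and all }\phi\in\R.$$
\end{thm}

\begin{proof}
Normalize $\sigma$ as in section \ref{near-sec}. Assume first that $L$ is globally generated and $G=\OO_X$. Take $N$ and $\delta$ as in Theorem \ref{section-thm}, and let
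$$n\ge\max(n_\delta,\ q+N+b_{1/4}).$$
Suppose that the Bayer property fails for $L^n$, and let $E$ be given by Lemma \ref{fail-lem}. If a subobject $K\sub E$ satisfies $M(K)_N=0$, then $H^i(K(k))=0$ for all $i\ge0$ and $k\ge q+N$. Lemma \ref{reg-lem}, applied to $K[-1]$, gives $K(n)\in\PP(>7/4)$. Hence $K=0$ by property (b). Thus Theorem \ref{section-thm} applies to $E$, and its conclusion contradicts property (a).

In the general case choose $a>0$ such that $L^a$ is globally generated. Replacing $G$ by $G\otimes L^r$ for $0\le r<a$, we reduce to the case when $n$ is divisible by $a$. Take an exact sequence of sheaves
$$0\to G'\to F_d\to\ldots\to F_0\to G\to0,$$
where each $F_i$ is a direct sum of powers of $L^{-a}$. Let $E\in\PP(\phi)$ with $0<\phi\le1$. By the first part of the proof, $E\otimes F_i(n)[i]\in\PP(\ge\phi)$ once $n$ exceeds a bound independent of $E$ and $\phi$. By Lemma \ref{bound-lem},
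$$E\otimes G'(n)[d+1]\in D^{\le-d-1}\sub\PP(\ge\phi).$$
The object $E\otimes G(n)$ is an iterated extension of these objects.
\end{proof}

\subsection{Surfaces}

On a surface the Euler characteristic can be used in place of Theorem \ref{section-thm}.

\begin{thm}\label{surface-thm}
If $d=2$, the conclusions of Theorem \ref{main-thm} hold for every geometric stability condition with the full support property.
\end{thm}

\begin{proof}
As before, we normalize $\sigma$ and reduce to the case when $L$ is globally generated and $G=\OO_X$. Let $p\in\Lambda=\Knum(X)$ be the class of a point. Choose real linear forms $\lambda_1,\ldots,\lambda_r$ on $\Lambda_\R$, vanishing on $p$, such that $\nu=\max_j\lambda_j$ is a norm on $\Lambda_\R/\R p$. After scaling them down we can assume the following.

First, $Z_j=Z-i\lambda_j$ is the central charge of a stability condition $\sigma_j=(\PP_j,Z_j)$ that is $1/8$-close to $\sigma$. Second, $|\lambda_j(J)|<c\,m(J)$ for all $J\ne0$, where $c$ is the constant of Lemma \ref{gap-lem}(ii).

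Then $\OO_x\in\PP_j(1)$ for all $x$. Indeed, otherwise its first HN factor with respect to $\sigma_j$ would be a nonzero proper subobject $J\sub\OO_x$ in $\cA$ with $\Im Z_j(J)<0$, contrary to Lemma \ref{gap-lem}(ii). So the results of section \ref{twist-sec} apply to each $\sigma_j$.

For $E\in\PP(3/4,5/4)$ we have $-\Re Z(E)\ge m(E)/\sqrt2$. The linear form $E\mapsto\chi(E(-q))+\Re Z(E)$ vanishes on $p$, so it is bounded in absolute value by a multiple of $\nu$. Hence there is $\kappa>0$ such that
\begin{equation}\label{chi-eq}
\chi(E(-q))>0\quad\text{if }0\ne E\in\PP(3/4,5/4)\text{ and }\nu(E)\le\kappa\,m(E).
\end{equation}

Next, $\omega_X(q)\in\PP(<1)$. Indeed, a stable object of phase $1$ is either some $\OO_x$, or it has no nonzero maps to skyscraper sheaves and so lies in $D^{\le-1}$. In neither case does it map nontrivially to a line bundle. Choose $0<\delta\le1/4$ such that $\pi\delta\le\kappa/2$ and $\omega_X(q)\in\PP(\le1-\delta)$.

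Suppose that the Bayer property fails for $L^n$, where $n\ge n_\delta$, and let $E$ be given by Lemma \ref{fail-lem}. The group $H^i(E(-q))$ vanishes for $i<0$ by Proposition \ref{serre-prop}, for $i=0$ by property (a), and for $i\ge2$ by Serre duality and the choice of $\delta$. So $\chi(E(-q))\le0$. By \eqref{chi-eq} we have $\lambda_j(E)>\kappa\,m(E)$ for some $j$. Therefore
$$\Im Z_j(E)\le-\frac{\kappa}{2}\,m(E),\qquad -m(E)\le\Re Z_j(E)<0.$$
Set $\eta=\arctan(\kappa/2)/\pi$. It follows that the first HN factor $K\to E$ with respect to $\sigma_j$ lies in $\PP_j[1+\eta,11/8)\sub\cA$. By Corollary \ref{push-cor} for $\sigma_j$, we have
$$K(n)\in\PP_j(>7/4)\sub\PP(\ge5/4)$$
once $n$ exceeds a bound depending only on $\sigma_j$ and $\eta$. For such $n$ this contradicts property (b).
\end{proof}

\subsection{Very general stability conditions and examples}\label{ex-sec}

\begin{cor}
Let $\sigma$ have the full support property, and assume that $d=2$ or that $\sigma$ has a mass-Hom bound. Assume also that the only classes $w\in\Knum(X)$ with $Z(w)\in\R\cdot Z(\OO_x)$ are the multiples of $[\OO_x]$. Then the following are equivalent:

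\noindent
(a) $\sigma$ is geometric;

\noindent
(b) $\sigma$ has the Bayer property with respect to some ample line bundle;

\noindent
(c) $\sigma$ has the Bayer property with respect to all sufficiently high powers of any ample line bundle.
\end{cor}

\begin{proof}
By Theorems \ref{main-thm} and \ref{surface-thm}, it remains to show that (b) implies (a). The Bayer property passes to positive powers of a line bundle, so the sheaves $\OO_x$ are semistable of the same phase by Theorem \ref{asymp-thm}. The class of each Jordan--H\"older factor of $\OO_x$ is a positive multiple of $[\OO_x]$, which is primitive since $\chi(\OO_x)=1$. Hence $\OO_x$ is stable.
\end{proof}

The following example shows that the Bayer property does not imply stability of points, that semistability of points does not imply the Bayer property, and that the exponent $n_0$ must depend on $\sigma$.

\begin{ex}
Let $X=\bP^d$ and $L=\OO(1)$. Beilinson's theorem gives a heart of finite length
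$$\BB=\{E\ |\ H^i(E(k))=0\text{ for }i\ne0\text{ and }0\le k\le d\}.$$
For real numbers $\theta_0,\ldots,\theta_d$ with sum $0$, the function
$$Z(E)=\sum_{k=0}^d(-1+i\theta_k)\,h^0(E(k)),\qquad E\in\BB,$$
defines a stability condition with $\PP(1/2,3/2]=\BB$. It has a mass-Hom bound, since the length of an object of $\BB$ is at most its mass. The nonzero proper subobjects of $\OO_x$ in $\BB$ have dimension vectors $(0,\ldots,0,1,\ldots,1)$. So $\OO_x$ is stable if and only if $\theta_k+\ldots+\theta_d>0$ for $1\le k\le d$, and it is semistable if and only if these sums are nonnegative.

If $\theta=0$ then $\PP(1)=\BB$. The Koszul complex shows that tensoring with $L$ preserves $\PP(\ge1)$. So the Bayer property holds, although points are strictly semistable. For $d=1$ this is \cite[Prop.~1.3]{Braun}.

Now let $d=2$ and $\theta=(-1-\tau,1,\tau)$ with $\tau\ge0$. The simple object $\OO(-2)\in\BB$ has central charge $-1+i\tau$. For $n\ge1$ the object $\OO(n-2)$ lies in $\BB$, and at $\tau=0$ its central charge has positive imaginary part. Hence for $\tau=0$ points are semistable and the Bayer property fails for every $L^n$ with $n\ge1$. For any given $n$ it still fails for small $\tau>0$, and these stability conditions are geometric.
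\end{ex}

\end{document}
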